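\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RN}{{\bf R}^N}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\title{A short proof of asymptotic expansions\\
for an integral equation with a generalized heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the integral equation
$$
u(t)=G(t)*\varphi+\int_0^t G(t-s)*f(s)\,ds,
$$
where $G$ is a self-similar convolution semigroup on $\RN$ and
$\varphi\in L^1(\RN,(1+|x|^K)dx)$.
Ishige, Kawakami and Kobayashi expanded both terms on the right in derivatives of $G$
as $t\to\infty$, and estimated the remainders in $L^q$ and in weighted $L^1$ spaces.
We derive their two theorems from one application of Taylor's formula in a single time-dependent norm.
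The proof uses only norm bounds for $G$ and $\nabla G$,
and it removes their assumption on the higher derivatives of $G$.
\end{abstract}

\section{Introduction}
Consider the integral equation
\begin{equation}
\label{eq:IE}
u(x,t)=\int_{\RN}G(x-y,t)\varphi(y)\,dy+\int_0^t\int_{\RN}G(x-y,t-s)f(y,s)\,dy\,ds
\end{equation}
for $x\in\RN$, $N\ge1$, and $t>0$.
The source $f$ may be a nonlinear expression in $u$.
The kernel $G$ is subject to the following condition, taken from \cite{IKK}.
\begin{itemize}
\item[({\bf G})]
\begin{itemize}
\item[(i)] $G$ is of class $C^\gamma$ in $\RN\times(0,\infty)$, where $\gamma\ge1$ is an integer;
\item[(ii)] for some $d>0$ and $L>0$,
\begin{gather}
\label{eq:scale}
G(x,t)=t^{-\frac Nd}G(t^{-\frac1d}x,1),\qquad x\in\RN,\ t>0,\\
\label{eq:decay}
\sup_{x\in\RN}\,(1+|x|)^{N+L+j}|\nabla^jG(x,1)|<\infty,\qquad 0\le j\le\gamma;
\end{gather}
\item[(iii)] $G(t+s)=G(t)*G(s)$ for $t,s>0$, where $G(t):=G(\cdot,t)$.
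\end{itemize}
\end{itemize}
The standard examples are the kernels of $e^{-t(-\Delta)^{\theta/2}}$ with $0<\theta<2$
and of $e^{-t(-\Delta)^m}$ with $m=1,2,\dots$.
Our aim is a short proof of the two main theorems of Ishige, Kawakami and Kobayashi~\cite{IKK},
which describe the two terms on the right of \eqref{eq:IE} for large $t$.

Expansions of solutions in derivatives of the heat kernel have a long history.
In unweighted norms they follow from the decomposition of Duoandikoetxea and Zuazua~\cite{DZ},
or directly from Taylor's formula for the kernel (see e.g.\ \cite{FM} and \cite[Section~2]{KO}).
The treatment of nonlinear problems in \cite{IIK}, \cite{IK1} and \cite{IK2}
also requires the remainder in weighted $L^1$ norms, up to the weight carried by the data.
The estimate of \cite{IIK} in these norms loses a small power of $t$.
This loss was removed in \cite[Proposition~3.1]{IKK}.
There the datum is cut at $|x|=R^{1/d}$, the moments of the inner part are corrected,
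four terms are estimated separately, and $R$ is then chosen in two ways.

Later, Ishige, Kawakami and Michihisa~\cite[Lemma~2.2]{IKM} gave a simpler argument
for the fractional heat kernel (see also \cite[Lemma~3.2]{IK3}).
It is the simplest earlier proof known to us, and the closest to the present one.
For the weight $|x|^\ell$, they first estimate the Taylor remainder of $G(x-y,t)$ of order $[\ell]$
in the two regions $|x|\ge2|y|$ and $|x|<2|y|$, using the pointwise decay of higher derivatives of $G$.
With this they estimate the remainder of order $[K]$ for $|y|\ge R^{1/d}$,
treat $|y|<R^{1/d}$ separately, and take $R=t$ and $R=\epsilon t$ in turn.
The $L^q$ estimate is a further step.
For the fractional kernel their argument also reaches $K\ge L$,
a range considered neither in \cite{IKK} nor here.
\vspace{3pt}

In this paper we keep the Taylor remainder from these works and change the way it is measured.
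We use the single norm
\begin{equation}
\label{eq:X}
\|h\|_{X_t}:=t^{\frac Kd+\frac Nd(1-\frac1q)}\|h\|_{L^q}+\int_{\RN}(t^{\frac1d}+|x|)^K|h(x)|\,dx.
\end{equation}
Translation by $y$ multiplies this norm by at most $(1+t^{-1/d}|y|)^K$,
and a Taylor polynomial of degree $[K]$ grows no faster in $y$.
Thus the triangle inequality alone bounds the remainder for large $y$,
while Taylor's formula bounds it for small $y$.
The division of the $x$-integral, the remainders of lower order, the pointwise estimates
and the parameter $R$ all become unnecessary.
The resulting inequality (Proposition~\ref{prop}) gives the uniform bound and the limit together,
in $L^q$ and for all the weights at once.
The same norm is controlled by the hypothesis on $f$, so it serves for the source term as well.
\vspace{5pt}

Our notation follows \cite{IKK}.
The integer part of $K\ge0$ is $[K]$, and ${\bf M}_K$ is the set of multi-indices $\alpha$ with $|\alpha|\le K$.
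The relation $\beta\le\alpha$ is meant componentwise.
We write $\|\cdot\|_q$ for the norm of $L^q:=L^q(\RN)$, and
$$
|||h|||_\ell:=\int_{\RN}(1+|x|^\ell)|h(x)|\,dx
$$
for that of $L^1_\ell:=L^1(\RN,(1+|x|^\ell)dx)$. Set
$$
e^{t\cL}h:=G(t)*h,\qquad
g_\alpha(x,t):=\frac{(-1)^{|\alpha|}}{\alpha!}\partial_x^\alpha G(x,t+1).
$$
By Lemma~\ref{lem:G} below, $g_\alpha(t)$ exists and lies in $L^1_K$ for every $\alpha$ if $0\le K<L$.
For $h\in L^1_K$ and $t\ge0$, define the numbers $M_\alpha(h,t)$, $\alpha\in{\bf M}_K$, by the recursion
\begin{equation}
\label{eq:M}
M_\alpha(h,t):=\int_{\RN}x^\alpha h(x)\,dx
-\sum_{\beta\le\alpha,\,\beta\ne\alpha}M_\beta(h,t)\int_{\RN}x^\alpha g_\beta(x,t)\,dx,
\end{equation}
in which the sum is empty for $\alpha=0$, and set
$$
P_K(t)h:=h-\sum_{|\alpha|\le K}M_\alpha(h,t)g_\alpha(t).
$$

We can now state the two theorems. The first concerns the initial datum and the second the source.

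\begin{theorem}
\label{thm1}
Suppose that $G$ satisfies $({\bf G})$.
Let $0\le\ell\le K<L$, $1\le q\le\infty$ and $j\in\{0,1,2,\dots\}$.
There is a constant $C$ such that, for every $\varphi\in L^1_K$, the remainder
$$
v(t):=e^{t\cL}\varphi-\sum_{|\alpha|\le K}M_\alpha(\varphi,0)g_\alpha(t)
$$
satisfies
\begin{equation}
\label{eq:T1a}
t^{\frac Nd(1-\frac1q)+\frac jd}\|\nabla^jv(t)\|_q
+t^{\frac jd}(1+t)^{-\frac\ell d}|||\nabla^jv(t)|||_\ell
\le C(1+t)^{-\frac Kd}|||\varphi|||_K
\end{equation}
for $t>0$, and
\begin{equation}
\label{eq:T1b}
\lim_{t\to\infty}t^{\frac{K+j}{d}}
\Big[t^{\frac Nd(1-\frac1q)}\|\nabla^jv(t)\|_q+t^{-\frac\ell d}|||\nabla^jv(t)|||_\ell\Big]=0.
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm2}
Suppose that $G$ satisfies $({\bf G})$.
Let $0\le\ell\le K<L$ and $1\le q\le\infty$.
Suppose that $f$ is measurable on $\RN\times(0,\infty)$ and that
$$
E_{K,q}[f](t):=(1+t)^{\frac Kd}\Big[t^{\frac Nd(1-\frac1q)}\|f(t)\|_q+\|f(t)\|_1\Big]+|||f(t)|||_K
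$$
belongs to $L^\infty(0,T)$ for every $T>0$.
\vspace{3pt}
\newline
{\rm (i)} There is a constant $C_1$ such that, for $\alpha\in{\bf M}_K$ and almost every $t>0$,
$$
|M_\alpha(f(t),t)|\le C_1(1+t)^{-\frac{K-|\alpha|}{d}}E_{K,q}[f](t).
$$
{\rm (ii)} Let $j$ be an integer with $0\le j<d$, and set
\begin{align*}
R_K[f](t)&:=\int_0^te^{(t-s)\cL}P_K(s)f(s)\,ds\\
&\phantom{:}=\int_0^te^{(t-s)\cL}f(s)\,ds
-\sum_{|\alpha|\le K}\bigg[\int_0^tM_\alpha(f(s),s)\,ds\bigg]g_\alpha(t).
\end{align*}
There is a constant $C_2$ with the following property.
Given $\epsilon>0$ and $T>0$, we have
\begin{equation}
\label{eq:T2a}
\begin{split}
&t^{\frac Nd(1-\frac1q)}\|\nabla^jR_K[f](t)\|_q+t^{-\frac\ell d}|||\nabla^jR_K[f](t)|||_\ell\\
&\qquad\le\epsilon t^{-\frac{K+j}{d}}+C_2t^{-\frac Kd}\int_T^t(t-s)^{-\frac jd}E_{K,q}[f](s)\,ds
\end{split}
\end{equation}
once $t$ is large enough. If moreover $E_{K,q}[f]\in L^1(0,\infty)$, then
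\begin{equation}
\label{eq:T2b}
\lim_{t\to\infty}t^{\frac Kd}
\Big[t^{\frac Nd(1-\frac1q)}\|R_K[f](t)\|_q+t^{-\frac\ell d}|||R_K[f](t)|||_\ell\Big]=0.
\end{equation}
\end{theorem}

For a solution $u$ of \eqref{eq:IE}, the theorems estimate the right-hand side of
$$
u(t)-\sum_{|\alpha|\le K}\bigg[M_\alpha(\varphi,0)+\int_0^tM_\alpha(f(s),s)\,ds\bigg]g_\alpha(t)
=v(t)+R_K[f](t).
$$
For the applications of this identity to nonlinear equations we refer to \cite[Sections~5 and~6]{IKK}.

\begin{remark}
{\rm (i)} Theorems~{\rm\ref{thm1}} and {\rm\ref{thm2}} contain {\rm\cite[Theorems~1.1 and 1.2]{IKK}}.
There it is assumed in addition that $[K]+1\le\gamma$ and $j\le\gamma$,
and $C_2$ may depend on a lower bound for $T$.
We use \eqref{eq:decay} only to know that $G(1)$ and $\nabla G(1)$ lie in $L^\infty\cap L^1_K$.
\vspace{3pt}
\newline
{\rm (ii)} Besides Taylor's formula, we borrow the following ideas.
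The inequality for the weight behind \eqref{eq:trans} is the one underlying
Beurling's convolution algebras {\rm\cite{B}}.
Distributing derivatives over the factors of a convolution semigroup is a standard device
{\rm(}see e.g.\ {\rm\cite[Section~3]{KS})}.
The reduction to vanishing moments by $P_K(t)$ and the division of the time integral at $t/2$
are as in {\rm\cite{IKK}}.
No result of these papers is assumed below.
\end{remark}

Section~2 contains elementary facts about the norm \eqref{eq:X}, the kernel and the operator $P_K(t)$.
In Section~3 we prove the main inequality and deduce Theorem~\ref{thm1}.
In Section~4 we integrate in time and obtain Theorem~\ref{thm2}.

\section{Preliminaries}
From now on $({\bf G})$ is in force, $0\le\ell\le K<L$ and $1\le q\le\infty$.
The letter $C$ stands for constants depending only on $G$, $K$, $\ell$, $q$ and $j$.
We assume $G\not\equiv0$. Otherwise $v$ and $R_K[f]$ vanish,
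and the proof of Theorem~\ref{thm2}~(i) is unchanged.

For each $t>0$, \eqref{eq:X} is a norm on $L^q\cap L^1_K$. By its definition,
\begin{equation}
\label{eq:mono}
\|h\|_{X_t}\ \mbox{is nondecreasing in $t$},\qquad \|h\|_{X_{2t}}\le C\|h\|_{X_t}.
\end{equation}
For $t\ge1$ we have $t^{-\ell/d}(1+|x|^\ell)\le2(1+t^{-1/d}|x|)^K$, and so
\begin{equation}
\label{eq:dom}
t^{\frac Nd(1-\frac1q)}\|h\|_q+t^{-\frac\ell d}|||h|||_\ell\le2t^{-\frac Kd}\|h\|_{X_t},\qquad t\ge1.
\end{equation}
The inequality $t^{1/d}+|x+y|\le(1+t^{-1/d}|y|)(t^{1/d}+|x|)$ gives
\begin{equation}
\label{eq:trans}
\|h(\cdot-y)\|_{X_t}\le(1+t^{-\frac1d}|y|)^K\|h\|_{X_t}.
\end{equation}
If $\tau\le t$, the factor on the right is at most $\tau^{-K/d}(\tau^{1/d}+|y|)^K$.
Hence Minkowski's integral inequality yields
\begin{equation}
\label{eq:conv}
\|h_1*h_2\|_{X_t}\le\tau^{-\frac Kd}\|h_1\|_{X_\tau}\|h_2\|_{X_t},\qquad0<\tau\le t.
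\end{equation}

\begin{lemma}
\label{lem:G}
For $t>0$, the function $G(t)$ is smooth and has integral $1$. For every $j\ge0$,
\begin{equation}
\label{eq:G}
\|\nabla^jG(t)\|_{X_t}\le Ct^{\frac{K-j}{d}},\qquad t>0.
\end{equation}
Moreover, $e^{(t-s)\cL}g_\alpha(s)=g_\alpha(t)$ for all $\alpha$ and $0\le s<t$.
\end{lemma}
{\bf Proof.}
By \eqref{eq:scale}, \eqref{eq:decay} and $K<L$,
the continuous functions $G(\tau)$ and $\nabla G(\tau)$ lie in $L^\infty\cap L^1_K$.
Take $\tau=1/(j+1)$ and write $G(1)$ as the convolution of $j+1$ copies of $G(\tau)$.
Letting each derivative fall on a different factor, we get
$$
\partial_{i_1}\cdots\partial_{i_j}G(1)=G(\tau)*\partial_{i_1}G(\tau)*\dots*\partial_{i_j}G(\tau).
$$
This function is continuous, and it lies in $L^q\cap L^1_K$ by \eqref{eq:conv}.
Now \eqref{eq:G} follows, since \eqref{eq:scale} gives
$\|\nabla^jG(t)\|_{X_t}=t^{(K-j)/d}\|\nabla^jG(1)\|_{X_1}$.

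Letting $s\to0$ in $G(x,1+s)=\int G(x-s^{1/d}y,1)G(y,1)\,dy$,
we find $G(x,1)=G(x,1)\int G(y,1)\,dy$.
Thus $G(1)$ has integral $1$, and so has $G(t)$ by \eqref{eq:scale}.
The last assertion is obtained by differentiating $G(t-s)*G(s+1)=G(t+1)$.
$\Box$

\begin{lemma}
\label{lem:P}
Let $h\in L^1_K$ and $s\ge0$. Set $\sigma:=(1+s)^{1/d}$ and $A:=\int(\sigma+|x|)^K|h(x)|\,dx$.
Then, for $\alpha\in{\bf M}_K$,
$$
\int_{\RN}x^\alpha P_K(s)h\,dx=0,\qquad
|M_\alpha(h,s)|\le C\sigma^{|\alpha|-K}A,\qquad
\|h-P_K(s)h\|_{X_{1+s}}\le CA.
$$
\end{lemma}
{\bf Proof.}
All derivatives of $G(s+1)$ lie in $L^1_K$, so we may integrate by parts.
With \eqref{eq:scale} this gives
$$
\int_{\RN}x^\alpha g_\beta(x,s)\,dx=\sigma^{|\alpha|-|\beta|}c_{\alpha\beta},\qquad
c_{\alpha\beta}:=\frac1{\beta!}\int_{\RN}(\partial_x^\beta x^\alpha)\,G(x,1)\,dx.
$$
Here $c_{\alpha\alpha}=1$, and $c_{\alpha\beta}=0$ unless $\beta\le\alpha$.
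Thus the first assertion is a restatement of \eqref{eq:M}.
Dividing \eqref{eq:M} by $\sigma^{|\alpha|}$, we see that $\mu_\alpha:=\sigma^{-|\alpha|}M_\alpha(h,s)$ satisfies
$$
\mu_\alpha=\int_{\RN}(x/\sigma)^\alpha h(x)\,dx-\sum_{\beta\le\alpha,\,\beta\ne\alpha}c_{\alpha\beta}\mu_\beta.
$$
The coefficients of this triangular system do not depend on $s$,
and the integrals are at most $\sigma^{-K}A$ in absolute value.
Hence $|\mu_\alpha|\le C\sigma^{-K}A$, which is the second assertion.
The third follows from it, because $\|g_\alpha(s)\|_{X_{1+s}}\le C\sigma^{K-|\alpha|}$ by \eqref{eq:G}.
$\Box$

\section{Proof of Theorem~\ref{thm1}}
For $\psi\in L^1_K$ and $t>0$, set
$$
\Omega(\psi,t):=\int_{\RN}\min\{1,t^{-\frac1d}|y|\}^{[K]+1-K}\,|y|^K|\psi(y)|\,dy.
$$
The exponent $[K]+1-K$ is positive, so by dominated convergence
\begin{equation}
\label{eq:Omega}
\Omega(\psi,t)\le\int_{\RN}|y|^K|\psi(y)|\,dy,\qquad\lim_{t\to\infty}\Omega(\psi,t)=0.
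\end{equation}
Both theorems rest on the following inequality.

\begin{proposition}
\label{prop}
Let $\psi\in L^1_K$ satisfy $\int y^\alpha\psi(y)\,dy=0$ for all $\alpha\in{\bf M}_K$.
Then, for every $j\ge0$,
$$
\|\nabla^je^{t\cL}\psi\|_{X_t}\le Ct^{-\frac jd}\,\Omega(\psi,t),\qquad t>0.
$$
\end{proposition}
{\bf Proof.}
Write $n:=[K]$, $H:=\nabla^jG(t)$ and $z:=t^{-1/d}|y|$. By Taylor's formula,
\begin{align}
\label{eq:r1}
r(x,y)&:=H(x-y)-\sum_{k=0}^n\frac1{k!}[(-y\cdot\nabla)^kH](x)\\
\label{eq:r2}
&\phantom{:}=\frac1{n!}\int_0^1(1-\rho)^n[(-y\cdot\nabla)^{n+1}H](x-\rho y)\,d\rho.
\end{align}
For $0\le k\le n+1$ and $0\le\rho\le1$, \eqref{eq:trans} and \eqref{eq:G} give
$$
\big\|[(y\cdot\nabla)^kH](\cdot-\rho y)\big\|_{X_t}\le Ct^{\frac{K-j}{d}}z^k(1+\rho z)^K.
$$
If $z\le1$, we apply this to \eqref{eq:r2}, where $z^k(1+\rho z)^K\le2^Kz^{n+1}$.
If $z\ge1$, we apply it to each term of \eqref{eq:r1}.
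There either $k=0$, or $\rho=0$ and $k\le K$, so that $z^k(1+\rho z)^K\le2^Kz^K$.
In both cases
$$
\|r(\cdot,y)\|_{X_t}\le Ct^{\frac{K-j}{d}}z^K\min\{1,z\}^{n+1-K}
=Ct^{-\frac jd}|y|^K\min\{1,z\}^{n+1-K}.
$$
The sum in \eqref{eq:r1} is a polynomial in $y$ of degree at most $n$,
so its integral against $\psi$ is zero.
Therefore $\nabla^je^{t\cL}\psi=\int r(\cdot,y)\psi(y)\,dy$,
and Minkowski's inequality finishes the proof.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{thm1}.}
Let $\psi:=P_K(0)\varphi$. Lemma~\ref{lem:G} gives $v(t)=e^{t\cL}\psi$.
By Lemma~\ref{lem:P}, $\psi$ satisfies the hypothesis of Proposition~\ref{prop},
and $|||\psi|||_K\le C|||\varphi|||_K$.
For $t\ge1$, the proposition and \eqref{eq:dom} yield
$$
t^{\frac{K+j}{d}}
\Big[t^{\frac Nd(1-\frac1q)}\|\nabla^jv(t)\|_q+t^{-\frac\ell d}|||\nabla^jv(t)|||_\ell\Big]
\le C\,\Omega(\psi,t).
$$
In view of \eqref{eq:Omega}, this proves \eqref{eq:T1b}, and also \eqref{eq:T1a} for $t\ge1$.

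For $0<t\le1$ no cancellation is needed. Young's inequality and \eqref{eq:G} give
$$
\|\nabla^jv(t)\|_q\le\|\nabla^jG(t)\|_q\|\psi\|_1\le Ct^{-\frac Nd(1-\frac1q)-\frac jd}|||\varphi|||_K,
$$
while \eqref{eq:dom}, \eqref{eq:conv} and \eqref{eq:G}, all taken with $q=1$, give
$$
|||\nabla^jv(t)|||_\ell\le2\|\nabla^jG(t)*\psi\|_{X_1}\le Ct^{-\frac jd}|||\varphi|||_K.
$$
Hence \eqref{eq:T1a} holds for these $t$ too.
$\Box$

\section{Proof of Theorem~\ref{thm2}}
We apply Proposition~\ref{prop} to the source at each time $s\le t/2$, and \eqref{eq:conv} at the later times.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{thm2}.}
Write $E(s):=E_{K,q}[f](s)$. For almost every $s>0$ this is finite, and we set $\psi_s:=P_K(s)f(s)$.
By the definition of $E(s)$, both $\|f(s)\|_{X_s}$ and the number $A$ of Lemma~\ref{lem:P} for $h=f(s)$
are at most $CE(s)$.
That lemma therefore gives assertion~(i) and, with \eqref{eq:mono},
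\begin{equation}
\label{eq:psi}
\int_{\RN}|y|^K|\psi_s(y)|\,dy\le\|\psi_s\|_{X_s}
\le\|f(s)\|_{X_s}+\|f(s)-\psi_s\|_{X_{1+s}}\le CE(s).
\end{equation}

We turn to (ii). The two expressions for $R_K[f]$ agree by (i) and Lemma~\ref{lem:G}.
We claim that
\begin{equation}
\label{eq:two}
(t-s)^{\frac jd}\|\nabla^je^{(t-s)\cL}\psi_s\|_{X_t}\le
\begin{cases}
C\,\Omega(\psi_s,t-s)&\mbox{if }0<s\le t/2,\\[2pt]
C\,\|\psi_s\|_{X_s}&\mbox{if }t/2<s<t.
\end{cases}
\end{equation}
In the first case $t\le2(t-s)$, so \eqref{eq:mono} lets us replace $X_t$ by $X_{t-s}$,
and Proposition~\ref{prop} applies.
In the second case \eqref{eq:conv} with $\tau=t-s$ and \eqref{eq:G} bound the left-hand side by $C\|\psi_s\|_{X_t}$.
Since now $t\le2s$, \eqref{eq:mono} lets us replace $X_t$ by $X_s$.

By \eqref{eq:Omega} and \eqref{eq:psi}, the right-hand side of \eqref{eq:two} is at most $CE(s)$ in both cases.
As $j<d$ and $E\in L^\infty(0,t)$, the integrals over $0<s<t$ of $e^{(t-s)\cL}\psi_s$
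and of $\nabla^je^{(t-s)\cL}\psi_s$ converge absolutely in $L^1$.
By Fubini's theorem the latter is $\nabla^jR_K[f](t)$ in the sense of distributions.
For $t\ge2T$, Minkowski's inequality now gives
$$
\|\nabla^jR_K[f](t)\|_{X_t}
\le Ct^{-\frac jd}\int_0^T\Omega(\psi_s,t-s)\,ds+C\int_T^t(t-s)^{-\frac jd}E(s)\,ds,
$$
with $C$ independent of $T$.
The first integrand is at most $CE(s)$ and tends to $0$ as $t\to\infty$ by \eqref{eq:Omega}.
Hence the first integral tends to $0$, and \eqref{eq:dom} gives \eqref{eq:T2a}.

Finally, let $E\in L^1(0,\infty)$.
By \eqref{eq:T2a} with $j=0$, the upper limit of the expression in \eqref{eq:T2b}
is at most $\epsilon+C_2\int_T^\infty E(s)\,ds$.
Letting $\epsilon\to0$ and $T\to\infty$, we obtain \eqref{eq:T2b}.
$\Box$

\end{document}
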